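\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dip}{\upsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\res}[1]{\mathrm{res}_{#1}\,}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title[The inverse scattering transform]{The inverse scattering transform for the conservative Camassa--Holm flow on a nonzero background}
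\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the scattering data of the Camassa--Holm equation with linear dispersion, and of its two-component extension on any nonzero constant background, without a sign condition on the momentum or a lower bound on the density. The resulting bijection linearizes the conservative flow at all times, including those at and after wave breaking.
\end{abstract}

\maketitle

\section{Introduction}

An {\em inverse scattering transform} is complete only once its range is known. For the Korteweg--de Vries equation, the range is described by the theorem of Faddeev and Marchenko \cite{fa64, ma86, detr79}. This article proves such a theorem for the Camassa--Holm equation with linear dispersion,
\begin{align}\label{eqnCH}
 v_t - v_{xxt} + 2v_x = 2v_xv_{xx} - 3vv_x + vv_{xxx},
\end{align}
which is the form in which it arises for water waves \cite{caho93, cola09}. The substitution $u(x,t)=1+v(x-t,t)$ removes the term $2v_x$ and turns decaying waves into waves on a nonzero background. Smooth solutions may break in finite time, but only if the momentum $\omega=u-u_{xx}$ fails to be positive.

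Positivity of $\omega$ is precisely the hypothesis under which the inverse scattering transform for~\eqref{eqnCH} has been developed \cite{co01, cogeiv06, bosh06}. Likewise, the transform for the two-component system in \cite{hoiv11} requires a positive density, which also rules out breaking \cite{grhora12}. When $\omega$ changes sign, Kaup \cite{ka06} has studied the direct problem, and Bennewitz, Brown and Weikard \cite{bebrwe12} have proved uniqueness for the inverse problem with locally integrable $\omega$. Neither work describes the possible scattering data or reaches beyond breaking. On the zero background the spectrum is discrete, and Eckhardt \cite{ec17} obtained a complete solution from the theory of generalized indefinite strings \cite{ecko16}. Eckhardt and Kostenko \cite{ecko25} extended it to data that decay at only one end. They point out that nonzero asymptotics at both ends remain out of reach for lack of an inverse theory.

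Here we supply this theory for a constant background. As in \cite{ec17}, we work with the two-component Camassa--Holm system
\begin{align}\label{eqn2CH}
 u_t+uu_x+P_x & =0, & \mu_t+(u\mu)_x & =(u^3-2Pu)_x, & P-P_{xx} & =\frac{u^2+\mu}{2}.
\end{align}
It governs conservative solutions of the Camassa--Holm equation \cite{brco07, hora07}, and for $\mu=u^2+u_x^2+\rho^2$ it is the shallow water system of \cite{coiv08}. We fix a background $(u_\ast,\rho_\ast)\neq(0,0)$ with $\rho_\ast\geq0$. After a scaling $(u,\mu,t)\mapsto(cu,c^2\mu,t/c)$ we may assume that
\begin{align}
 u_\ast^2+\rho_\ast^2=1, \qquad u_\ast\neq-1.
\end{align}
Equation~\eqref{eqnCH} is the case $(u_\ast,\rho_\ast)=(1,0)$. We call a function {\em rapidly decreasing} near $\pm\infty$ if it is smooth there and decays, together with all of its derivatives, faster than any power.

\begin{definition}
A pair $(u,\mu)$ belongs to $\cS$ if $u\in H^1_\loc(\R)$ is real-valued, $\mu=(u^2+u'^2)dx+\dip$ with a non-negative locally finite Borel measure $\dip$, and the following holds near $\pm\infty$: we have $\dip=\rho^2dx$, and both $u-u_\ast$ and $\rho-\rho_\ast$ are rapidly decreasing. If $\rho_\ast=0$, then $\rho$ is required to vanish near $\pm\infty$.
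\end{definition}

On compact sets nothing is assumed beyond finite energy, so $\cS$ allows sign changes, vacuum, peaks, cusps and concentrated energy. It contains all Schwartz class initial data for~\eqref{eqnCH} and, as we will show, the corresponding conservative solutions at all times.

The isospectral problem for~\eqref{eqn2CH} is
\begin{align}\label{eqnDE}
 -f''+\frac14 f = z\,\omega f+z^2\dip f, \qquad \omega=u-u''.
\end{align}
Section~\ref{secDir} introduces its reflection coefficients $R_\pm$, its transmission coefficient $T$ and its logarithmic coupling constants $\kappa_\lambda$. Our main result, Theorem~\ref{thmIP}, says that these data determine the pair in $\cS$ and gives necessary and sufficient conditions on them. For~\eqref{eqnCH}, the decisive condition is that the two Marchenko kernels are rapidly decreasing on {\em some} half-line. In contrast to the classical situation, the reflection coefficients need not decay, there may be infinitely many eigenvalues, and these need not satisfy the Blaschke condition. In Section~\ref{secFlow} we show that the conservative flow acts by
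\begin{align}\label{eqnEvo}
 T & \mapsto T, & R_\pm & \mapsto R_\pm\E^{\mp2\I\vartheta t}, & \kappa_\lambda & \mapsto\kappa_\lambda-2\I\vartheta(\lambda)t, & \vartheta & =k\Bigl(u_\ast+\frac1{2z}\Bigr),
\end{align}
where $k$ is the wave number. We make no claim about data that are rough at infinity or have different limits at the two ends.

As in Faddeev's proof, and as in \cite[Theorem~3.1]{ec17}, there is one condition for each end of the line, and the task is to match the two ends. Here the Marchenko equations only produce two tails, which in general do not meet. We show that the scattering data link these tails by an entire matrix function, and that unitarity of the scattering matrix forces this function to have the positivity required by de Branges' inverse theorem \cite{dB68}. That theorem then provides the missing part of the wave. The tails are constructed in Appendix~\ref{appDE}, from a Marchenko equation of the kind used for Jacobi operators \cite{te00, voyu02} and the dressing argument of Zakharov and Shabat \cite{zash79}.

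\subsection*{Notation}
All backgrounds are treated at once by means of a parameter $\zeta$ in the closure of the unit disk $\D$, whose boundary is denoted by $\T$. We set
\begin{align}
 z & =\frac{\zeta}{1+2u_\ast\zeta+\zeta^2}, & -2\I k & = z\Bigl(\frac1\zeta-\zeta\Bigr), & Z & =\{-u_\ast\pm\I\rho_\ast\}\subset\T,
\end{align}
so that $k^2=\rho_\ast^2z^2+u_\ast z-\frac14$. The function $z$ maps $\D$ conformally onto the complement of the set $\Sigma=\{z\in\R\,|\,k^2\geq0\}$ and preserves the sign of the imaginary part. For $\eta\in Z$ we have
\begin{align*}
 -2\I k=\frac12\Bigl(\frac{\eta+\zeta}{\eta-\zeta}+\frac{\bar\eta+\zeta}{\bar\eta-\zeta}\Bigr).
\end{align*}
Hence $k$ has simple poles on $Z$, satisfies $\im k>0$ in $\D$ and $k(0)=\I/2$, and is real on $\T\backslash Z$ with $\frac{d}{d\theta}k(\E^{\I\theta})\geq\frac14$. Its zeros are the points of $\{\pm1\}\backslash Z$, which we call {\em thresholds}.

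On $\T$ we write $h^\#(\zeta)=h(\bar\zeta)$, so that $z^\#=z$ and $k^\#=-k$. A function is {\em self-conjugate} if $h(\bar\zeta)=\overline{h(\zeta)}$. We denote by $\cF$ the self-conjugate functions in $C^\infty(\T)$ that vanish to infinite order on $Z$, and by $A^\infty$ the functions in $H^\infty=H^\infty(\D)$ with smooth boundary values. Functions on $\D$ are identified with their boundary values.

If $\sigma\subset(-1,1)\backslash\{0\}$ has no accumulation points outside $Z$, then $\cA_\sigma$ is the space of all functions
\begin{align}\label{eqnA}
 h(\zeta)+\sum_{\lambda\in\sigma}\frac{\alpha_\lambda}{\zeta-\lambda}, \qquad h\in H^\infty,\quad \sum_{\lambda\in\sigma}\frac{|\alpha_\lambda|}{1-|\lambda|}<\infty.
\end{align}
These functions are bounded on $\T$. The space is invariant under multiplication by any $g\in H^\infty$, because $(g-g(\lambda))/(\zeta-\lambda)$ is bounded by $2\|g\|_\infty/(1-|\lambda|)$.

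%%%%%%%%%%%%%%%%%%%%%%%
\section{The direct scattering problem}\label{secDir}
%%%%%%%%%%%%%%%%%%%%%%%

Fix a pair $(u,\mu)\in\cS$. The meaning of~\eqref{eqnDE} is recalled in Appendix~\ref{appDE}. Near $\pm\infty$ we set $r=\sqrt\omega$ if $\rho_\ast=0$ and $r=\rho/\rho_\ast$ otherwise, and we define $y_\pm$ by $y_\pm'=\pm r$ and $y_\pm(x)\mp x\to0$. The Liouville transformation
\begin{align}\label{eqnLiou}
 \psi(y_\pm(x))=\sqrt{r(x)}\,f(x)
\end{align}
takes~\eqref{eqnDE} near $\pm\infty$ into an equation
\begin{align}\label{eqnTail}
 -\psi''+(q+zp)\psi=k^2\psi
\end{align}
near $y=+\infty$, with $p=u_\ast-\omega/r^2$. Its coefficients are {\em admissible}, by which we mean that they are real-valued and rapidly decreasing, with $p=0$ if $\rho_\ast=0$. Let $\psi_\pm=\E^{\I ky}\chi_\pm$ be the solutions from Lemma~\ref{lemJost} for the two ends. Transforming them back and continuing them to $\R$ gives the Jost solutions.

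\begin{theorem}\label{thmJost}
For $\zeta\in\overline\D\backslash Z$, equation~\eqref{eqnDE} has unique solutions with
\begin{align}
 f_\pm(\zeta,x)\sim\E^{\pm\I kx}, \qquad x\to\pm\infty.
\end{align}
For fixed $x$, they and their quasi-derivatives are self-conjugate, analytic in $\D$ and smooth on $\overline\D\backslash Z$. Moreover, $f_\pm(0,x)=\E^{\mp x/2}$.
\end{theorem}

Let $W=f_+f_-'-f_+'f_-$ and let $\sigma$ be the set of its zeros in $\D$. Note that $W(0)=1$ and that the numbers $z(\lambda)$ with $\lambda\in\sigma$ are the eigenvalues. We define the transmission coefficient, the reflection coefficients on $\T\backslash Z$ and the scattering matrix by
\begin{align}\label{eqnS}
 T & =\frac{-2\I k}{W}, & Tf_\mp & =f_\pm^\#+R_\pm f_\pm, & S & =\begin{pmatrix}R_+&T\\T&R_-\end{pmatrix}.
\end{align}
For $\lambda\in\sigma$, the coupling constant and its logarithm are given by
\begin{align}
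 f_-(\lambda,\cdot\,) & =c_\lambda f_+(\lambda,\cdot\,), & \kappa_\lambda & =\ln|c_\lambda|.
\end{align}
We call $(S,\kappa)$ the {\em scattering data} of $(u,\mu)$.

\begin{proposition}\label{propS}
The matrix $S$ is continuous, self-conjugate and unitary on $\T\backslash Z$, and $R_\pm=-1$ wherever $T$ vanishes. The set $\sigma$ has no accumulation points outside $Z$.
\end{proposition}

\begin{proof}
Let $\zeta\in\T\backslash Z$ not be a threshold. The Wronskian of $f_\pm$ and $f_\pm^\#=\overline{f_\pm}$ is $\mp2\I k$. If $f_-=af_+^\#+bf_+$, we therefore get $W=-2\I ka$, $|a|^2-|b|^2=1$ and $f_+=af_-^\#-\bar bf_-$. This proves unitarity and $|W|\geq2|k|$.

The entries of $S$ are smooth functions divided by $W$. If $W\neq0$ at a threshold, then $S$ is continuous there with $T=0$, and~\eqref{eqnS} gives $R_\pm=-1$. If $W=0$ at a threshold, then its derivative is nonzero because $|W|\geq2|k|$. Hence the bounded function $S$ is continuous there with $T\neq0$, and $W$ has no other zeros nearby.
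\end{proof}

The next lemma will be used in both the direct and the inverse problem.

\begin{lemma}\label{lemHN}
Let $\sigma$ be any set as in~\eqref{eqnA}, and let $h$ be self-conjugate and meromorphic in $\D$ with poles only in $\sigma$. Regard $m=zh/(-2\I k)$ as a function of $z$.
\begin{enumerate}
\item If $m$ is a Herglotz--Nevanlinna function, then the poles of $h$ are simple, the residues are summable and $\lambda\,\res{\lambda}h\leq0$. If in addition the residues satisfy the condition in~\eqref{eqnA} and $h$ has bounded boundary values, then $h\in\cA_\sigma$.
\item If $h\in\cA_\sigma$, $\re h\geq0$ on $\T$ and $\lambda\,\res{\lambda}h\leq0$ for all $\lambda\in\sigma$, then $m$ is a Herglotz--Nevanlinna function and $h(0)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $m$ is analytic at $z=0$ and vanishes there. So it is a Herglotz--Nevanlinna function if and only if $m=\int(z^{-1}-s)^{-1}d\nu(s)$ with a finite non-negative measure $\nu$ of compact support. As $z^{-1}=\zeta+\zeta^{-1}+2u_\ast$, this amounts to
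\begin{align}\label{eqnRep}
 h(\zeta)=\int_{[-1,1]}\frac{1-\zeta^2}{1-2s\zeta+\zeta^2}\,d\nu_0(s)+\sum_{\lambda\in\sigma}\nu_\lambda\Bigl(\frac{\lambda}{\lambda-\zeta}+\frac{\lambda\zeta}{1-\lambda\zeta}\Bigr)
\end{align}
with a finite measure $\nu_0\geq0$ and summable $\nu_\lambda\geq0$. The integrals in~\eqref{eqnRep} are exactly the self-conjugate analytic functions with non-negative real part. The terms of the sum are purely imaginary on $\T$ and have residues $-\lambda\nu_\lambda$. If these satisfy the condition in~\eqref{eqnA}, then the sum belongs to $\cA_\sigma$.

Under the additional assumptions in~(i), the integral thus has bounded boundary values. It lies in the Hardy space $H^{1/2}$, so it is bounded by Smirnov's theorem \cite{du70}. In~(ii), subtracting the sum from $h$ leaves a function in $H^\infty$ whose real part is non-negative on $\T$ and hence in $\D$. This gives~\eqref{eqnRep}.
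\end{proof}

Let $\varphi_\pm$ be the Liouville transform of $Tf_\mp$ near $\pm\infty$. For $y$ so large that $|\chi_\pm-1|\leq\frac12$ on $\overline\D$, we set
\begin{align}\label{eqnH}
 H(\zeta,y) & =\E^{2\I ky}\begin{pmatrix}\varphi_+/\psi_+&T\\T&\varphi_-/\psi_-\end{pmatrix}, & D(\zeta,y) & =\diag(\chi_+,\chi_-).
\end{align}
By~\eqref{eqnS}, the boundary values of $H$ on $\T$ are
\begin{align}\label{eqnHT}
 H=\E^{2\I ky}S+D^\#D^{-1}.
\end{align}

\begin{proposition}\label{propH}
The zeros of $W$ in $\D$ are real and simple, and $\lambda c_\lambda\res{\lambda}T<0$ for all $\lambda\in\sigma$. For all large $y$, the entries of $H(\,\cdot\,,y)$ belong to $\cA_\sigma$ and
\begin{align}\label{eqnResH}
 \res{\lambda}H(\,\cdot\,,y)=\E^{2\I k(\lambda)y}\,\Gamma_\lambda, \qquad \Gamma_\lambda=\begin{pmatrix}c_\lambda&1\\1&c_\lambda^{-1}\end{pmatrix}\res{\lambda}T.
\end{align}
\end{proposition}

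\begin{proof}
Consider the Green's function $G(x,s)=f_+(\max(x,s))f_-(\min(x,s))/W$. For points $x_\pm$ and real numbers $e_\pm$, the function $g=e_+G(\,\cdot\,,x_+)+e_-G(\,\cdot\,,x_-)$ decays exponentially. It solves~\eqref{eqnDE} with point masses $e_\pm$ at $x_\pm$ added to the right-hand side. Testing with $\bar g$ gives
\begin{align*}
 \im\bigl(ze_+g(x_+)+ze_-g(x_-)\bigr)=\im z\,\Bigl(\int_\R|g'|^2+\frac14|g|^2\,dx+|z|^2\int_\R|g|^2d\dip\Bigr).
\end{align*}
The same computation for an eigenfunction shows that $\sigma$ is real. Now choose $x_\pm$ with $y_\pm(x_\pm)=y$. Up to a constant positive diagonal factor on both sides, the matrix of the values of $-2\I kG$ at these points equals $DHD$. Hence Lemma~\ref{lemHN}~(i) applies to $h=e^\top DHDe$ for every $e\in\R^2$.

It follows that the poles of $T$ are simple, which gives~\eqref{eqnResH} and the sign condition. It also follows that $\sum_\lambda\E^{-2y\im k(\lambda)}\|\Gamma_\lambda\|$ is finite for all large $y$. If $\sigma$ is infinite, then $\rho_\ast=0$, the set $\sigma$ accumulates only at $-1$, and $\im k(\lambda)$ is comparable to $1/(1-|\lambda|)$. The condition in~\eqref{eqnA} is therefore met after increasing $y$. Since $H$ is bounded on $\T$ by~\eqref{eqnHT}, we obtain $h\in\cA_\sigma$. It remains to polarize and to note that $D$ is invertible over $H^\infty$.
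\end{proof}

We can now eliminate the Jost solutions from this statement.

\begin{corollary}\label{corR0}
There are $L>0$ and $R^0_\pm\in\cF$ such that the matrix
\begin{align}\label{eqnMain}
 \E^{\I kL}\bigl(S-\diag(R_+^0,R_-^0)\bigr)
\end{align}
has entries in $\cA_\sigma$ and residue $\E^{\I k(\lambda)L}\Gamma_\lambda$ at each $\lambda\in\sigma$.
\end{corollary}

\begin{proof}
Fix a large $y$ and set $L=2y$. There is a self-conjugate $h_\pm\in A^\infty$ with the same Taylor series on $Z$ as the smooth function $\chi_\pm^\#/\chi_\pm$. For a single point this is the Borel--Ritt theorem \cite[Section~9]{wa65}. Two points are separated by the factors
\begin{align}\label{eqnTheta}
 \Theta_\eta(\zeta)=\exp\bigl(-(1-\bar\eta\zeta)^{-1/2}\bigr), \qquad \eta\in Z,
\end{align}
which lie in $A^\infty$ and vanish only at $\eta$, to infinite order. Self-conjugacy is obtained by averaging. Now $R_\pm^0=\E^{-\I kL}(h_\pm-\chi_\pm^\#/\chi_\pm)$ belongs to $\cF$, and by~\eqref{eqnHT} the matrix~\eqref{eqnMain} equals $H-\diag(h_+,h_-)$.
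\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{The inverse scattering problem}
%%%%%%%%%%%%%%%%%%%%%%%

The properties collected in Propositions~\ref{propS} and~\ref{propH} and Corollary~\ref{corR0} are also sufficient.

\begin{theorem}\label{thmIP}
A matrix function $S$ of the form in~\eqref{eqnS} and a family of real numbers $\kappa=\{\kappa_\lambda\}_{\lambda\in\sigma}$ are the scattering data of a pair in $\cS$ if and only if the following conditions hold.
\begin{enumerate}
\item The matrix $S$ is continuous, self-conjugate and unitary on $\T\backslash Z$, and $R_\pm=-1$ wherever $T$ vanishes.
\item We have $TW=-2\I k$ for a function $W$ that is analytic in $\D$ and continuous on $\overline\D\backslash Z$, with $W(0)=1$. Its zeros in $\D$ are real and simple, form the set $\sigma$, and have no accumulation points outside $Z$.
\item Define $c_\lambda\in\R$ by $|c_\lambda|=\E^{\kappa_\lambda}$ and $\lambda c_\lambda\res{\lambda}T<0$, and $\Gamma_\lambda$ as in~\eqref{eqnResH}. Then there are $L>0$ and $R_\pm^0\in\cF$ such that the matrix~\eqref{eqnMain} has entries in $\cA_\sigma$ and residues $\E^{\I k(\lambda)L}\Gamma_\lambda$.
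\end{enumerate}
The pair is uniquely determined by its scattering data.
\end{theorem}

\begin{proof}
Necessity was shown in Section~\ref{secDir}.

{\em Existence.} The construction takes four steps.

{\em Step 1: The tails.} Lemma~\ref{lemMar}, applied to $R_\pm^0$, yields admissible coefficients $(q_\pm,p_\pm)$ with solutions $\psi_\pm=\E^{\I ky}\chi_\pm$. Choose $y_0\geq L/2$ so that its conclusions and $|\chi_\pm-1|\leq\frac12$ hold for $y\geq y_0$. On $\T\backslash Z$ set $\varphi_\pm=\psi_\pm^\#+R_\pm\psi_\pm$, and define $H$ and $D$ by~\eqref{eqnH}. The diagonal entries of $H$ are
\begin{align}\label{eqnSplit}
 \E^{2\I ky}\frac{\varphi_\pm}{\psi_\pm}=\frac{\chi_\pm^\#+R_\pm^0\E^{2\I ky}\chi_\pm}{\chi_\pm}+\E^{2\I ky}(R_\pm-R_\pm^0).
\end{align}
The first term on the right lies in $H^\infty$. So by~(iii), the entries of $H$ belong to $\cA_\sigma$ and~\eqref{eqnResH} holds. This extends $\varphi_\pm$ meromorphically to $\D$. The entries of $H$ are continuous up to $\T\backslash Z$, as their boundary values are continuous there. On $\T$, the Wronskian of $\psi_\pm$ and $\varphi_\pm$ is $-2\I k$, that is,
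\begin{align}\label{eqnRatio}
 \frac{\varphi_\pm}{\psi_\pm}(\zeta,y)=\frac{\varphi_\pm}{\psi_\pm}(\zeta,y_0)-2\I k\int_{y_0}^y\frac{ds}{\psi_\pm(\zeta,s)^2}.
\end{align}
This identity persists in $\D$, so $\varphi_\pm$ solves the same equation as $\psi_\pm$ there too.

For $e\in\R^2$, formula~\eqref{eqnHT} and unitarity of $S$ give
\begin{align*}
 \re\bigl(e^\top DHDe\bigr)=\|De\|^2+\re\bigl(\E^{2\I ky}(De)^\top S\,De\bigr)\geq0
\end{align*}
on $\T$. Moreover, $\lambda\Gamma_\lambda$ is negative semidefinite. Lemma~\ref{lemHN}~(ii) shows that
\begin{align}\label{eqnDHD}
 \frac{z}{-2\I k}\,DHD \quad\text{is a matrix Herglotz--Nevanlinna function of $z$}
\end{align}
and that $H(0,y)\geq0$. The off-diagonal entries of $\E^yH(0,y)$ equal one, and its diagonal entries are strictly increasing by~\eqref{eqnRatio}. Hence $H(0,y)$ is positive definite for $y>y_0$.

Fix $y_1>y_0$ and introduce the variable $x$ on the two tails by
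\begin{align}\label{eqnx}
 \E^{\pm x}=\frac{\varphi_\pm}{\psi_\pm}(0,y), \qquad y\geq y_1.
\end{align}
This maps $[y_1,\infty)$ onto half-lines $J_+=[x_+,\infty)$ and $J_-=(-\infty,x_-]$, and $\det H(0,y_1)>0$ means that $x_-<x_+$. By~\eqref{eqnRatio},
\begin{align*}
 \E^{\pm x-y}=C_\pm\E^{-y}+\int_{y_0}^y\E^{s-y}\chi_\pm(0,s)^{-2}ds
\end{align*}
with constants $C_\pm$. Therefore $\pm x-y$ is rapidly decreasing, and so is $r-1$, where $r=|dy/dx|=\varphi_\pm(0,y)\psi_\pm(0,y)$. On $J_\pm$ we define
\begin{align}\label{eqnTails}
 \omega & =r^2(u_\ast-p_\pm), & \dip & =\rho_\ast^2r^2dx, & f_\pm & =\frac{\psi_\pm}{\sqrt r}, & f_\mp & =\frac{\varphi_\pm}{T\sqrt r}.
\end{align}
Then $f_+$ and $f_-$ solve $-f''+Vf=z\omega f+z^2\dip f$ with a function $V$ that does not depend on $z$. At $\zeta=0$ they equal $\E^{-x/2}$ and $\E^{x/2}$ by~\eqref{eqnx}, whence $V=\frac14$.

On {\em both} half-lines, $f_+$ and $f_-$ are analytic in $\D$ with Wronskian $W$, and~\eqref{eqnResH} shows that $f_-=c_\lambda f_+$ at $\lambda\in\sigma$. On both half-lines we also have
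\begin{align}\label{eqnConj}
 f_+^\# & =Tf_--R_+f_+, & f_-^\# & =Tf_+-R_-f_-,
\end{align}
on $\T\backslash Z$ away from the thresholds. Indeed, one of these relations is the definition, and the other follows from it by conjugation and unitarity.

{\em Step 2: The link is entire.} Put $\xi_\pm=\E^{x_\pm}$, $\ell=\xi_+-\xi_-$ and $g_\pm(\xi)=\sqrt\xi f_\pm(\ln\xi)$. Define
\begin{align*}
 M & =\Psi(\xi_+)\Psi(\xi_-)^{-1}, & \Psi & =\begin{pmatrix}g_+&g_-\\g_+'&g_-'\end{pmatrix}.
\end{align*}
Since $\det\Psi=W$ at both points, $\det M=1$. At $\zeta=0$ we have $g_+=1$ and $g_-=\xi$, so that $M(0)=\bigl(\begin{smallmatrix}1&\ell\\0&1\end{smallmatrix}\bigr)$.

Near $\lambda\in\sigma$ we may replace $g_-$ by the analytic function $(g_--c_\lambda g_+)/W$. This leaves $M$ unchanged and makes $\det\Psi=1$, so $M$ is analytic in $\D$. By~\eqref{eqnConj} we have $M^\#=M$ on $\T$. As a function of $z$, the matrix $M$ thus has the same continuous boundary values on both sides of $\Sigma$. It is therefore analytic in $\C$, except possibly at the endpoints of $\Sigma$.

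An endpoint $z_0$ corresponds to a threshold, and $k^2$ has a simple zero at $z_0$. Up to constant coefficients, each entry of $M$ is a sum of terms
\begin{align*}
 \frac{T}{k}\,\psi_+^{(i)}\psi_-^{(j)}, \qquad \frac{W}{k^2}\,\varphi_+^{(i)}\varphi_-^{(j)}, \qquad i,j\in\{0,1\},
\end{align*}
evaluated at $y_1$. At the threshold $TW=0$. So either $W=0$ there, or $R_\pm=-1$ by~(i), in which case $\varphi_\pm$ vanishes identically in $y$. In both cases $k^2M\to0$ as $z\to z_0$, and the singularity is removable. Hence $M$ is a real entire function of $z$.

{\em Step 3: The link is positive.} Consider the matrix
\begin{align*}
 G=\frac1W\begin{pmatrix}g_+(\xi_+)g_-(\xi_+)&g_+(\xi_+)g_-(\xi_-)\\g_+(\xi_+)g_-(\xi_-)&g_+(\xi_-)g_-(\xi_-)\end{pmatrix}.
\end{align*}
Up to a constant positive diagonal factor on both sides, it equals $DHD/(-2\I k)$ at $y_1$. By~\eqref{eqnDHD} and $G(0)>0$, the matrix $zG$ has positive definite imaginary part for $\im z>0$, and hence so does $-(zG)^{-1}$. We have $\det G=g_+(\xi_+)g_-(\xi_-)M_{12}/W$, and inverting $G$ gives
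\begin{align}\label{eqnN}
 -(zG)^{-1} & =N+\diag(m_+,m_-), & N & =\frac1{zM_{12}}\begin{pmatrix}-M_{22}&1\\1&-M_{11}\end{pmatrix},
\end{align}
where $m_\pm=\pm g_\pm'(\xi_\pm)/(zg_\pm(\xi_\pm))$.

The functions $m_\pm$ are bounded away from $z=0$, because this is true of $k/z$, $1/z$ and $\chi_\pm'/\chi_\pm$. Near $z=0$ we have
\begin{align*}
 e^\top Ne=-\frac{(e_1-e_2)^2}{\ell z}+O(1), \qquad e\in\R^2.
\end{align*}
Consequently, the harmonic function $\im(e^\top Ne)$ is bounded below in the upper half-plane. Since $N$ is meromorphic and real on $\R$, this function vanishes on $\R$ outside a discrete set. By the extended minimum principle it is non-negative.

If $M$ maps $(a_-,b_-)^\top$ to $(a_+,b_+)^\top$, then $zN$ maps $(a_+,a_-)^\top$ to $(-b_+,b_-)^\top$. Thus $\im N\geq0$ is precisely the inequality~\eqref{eqnJ}.

{\em Step 4: Gluing.} Lemma~\ref{lemdB} provides coefficients supported in $[x_-,x_+]$ with transfer matrix $M$. Add them to the coefficients~\eqref{eqnTails} on $J_\pm$ and call the sums $\omega$ and $\dip$. Then $\omega-u_\ast$ is the sum of a Schwartz function and a compactly supported element of $H^{-1}(\R)$. Hence
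\begin{align*}
 u & =\tfrac12\E^{-|\cdot|}\ast\omega, & \mu & =(u^2+u'^2)dx+\dip,
\end{align*}
define a pair in $\cS$. By the definition of $M$, the two pieces of each of $f_+$ and $f_-$ join to a solution of~\eqref{eqnDE} on $\R$. These solutions have the asymptotics of the Jost solutions. By Step~1, the scattering data of $(u,\mu)$ are $(S,\kappa)$.

{\em Uniqueness.} Let a pair in $\cS$ have the data $(S,\kappa)$, and take its functions $\psi_\pm$, $\chi_\pm$ and $\varphi_\pm$ from Section~\ref{secDir}. They satisfy~\eqref{eqnSplit}. For large $y$, the left-hand side and the last term belong to $\cA_\sigma$ and have the same residues, by Proposition~\ref{propH} and~(iii). Therefore $\chi_\pm$ solves~\eqref{eqnRH} with $R^0=R_\pm^0$.

By Lemma~\ref{lemMar}, the function $\psi_\pm$ agrees with the one in Step~1 up to a positive factor depending only on $y$. This factor is one, since the Wronskian of $\psi_\pm$ and $\psi_\pm^\#$ is $-2\I k$ in both cases. So $\varphi_\pm$ agrees with the function in Step~1 as well. The relations~\eqref{eqnx} and~\eqref{eqnTails} hold for the given pair by the definitions in Section~\ref{secDir}. If $y_1$ is large, its coefficients on $J_\pm$ and its transfer matrix $M$ are therefore those constructed above. Lemma~\ref{lemdB} determines the coefficients on $[x_-,x_+]$. Finally, $\omega$ determines the bounded function $u$.
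\end{proof}

For equation~\eqref{eqnCH}, condition~(iii) can be put into classical terms. In this case $k$ maps $\D$ onto the upper half-plane and $z=k^2+\frac14$. We use $k$ as the variable and write
\begin{align*}
 k(\lambda) & =\I\varkappa_\lambda, & \gamma_{\lambda,\pm} & =-\I c_\lambda^{\pm1}\res{k=\I\varkappa_\lambda}T.
\end{align*}
The norming constants $\gamma_{\lambda,\pm}$ have the sign of the eigenvalue $\frac14-\varkappa_\lambda^2$.

\begin{corollary}\label{corMar}
Let $\rho_\ast=0$. Theorem~\ref{thmIP} remains true if~(iii) is replaced by the following condition: for some $L>0$ we have $\E^{\I kL}T\in\cA_\sigma$ and $\sum_\lambda|\gamma_{\lambda,\pm}|\E^{-\varkappa_\lambda L}<\infty$, and the distributions
\begin{align}
 F_\pm(y)=\frac1{2\pi}\int_\R R_\pm(k)\E^{\I ky}dk+\sum_{\lambda\in\sigma}\gamma_{\lambda,\pm}\E^{-\varkappa_\lambda y}, \qquad y>L,
\end{align}
are rapidly decreasing near $+\infty$.
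\end{corollary}

\begin{proof}
Both conditions persist when $L$ is increased, and the summability requirements are equivalent up to such an increase. The class $\cF$ consists of the Fourier transforms of real Schwartz functions. The diagonal part of~(iii) says that the bounded function
\begin{align*}
 \E^{\I kL}(R_\pm-R_\pm^0)-\sum_{\lambda\in\sigma}\frac{\I\gamma_{\lambda,\pm}\E^{-\varkappa_\lambda L}}{k-\I\varkappa_\lambda}
\end{align*}
lies in $H^\infty$. Equivalently, its integral against $\E^{\I ks}$ vanishes as a distribution for $s>0$. This means that $F_\pm(y)=\frac1{2\pi}\int_\R R_\pm^0\E^{\I ky}dk$ for $y>L$.
\end{proof}

On every background, smooth data with finitely many eigenvalues can be prescribed freely.

\begin{corollary}\label{corFin}
Let $R_+\in\cF$ with $|R_+|<1$, let $\sigma\subset(-1,1)\backslash\{0\}$ be finite and let $\kappa\in\R^\sigma$. Then $R_+$, $\sigma$ and $\kappa$ arise from a pair in $\cS$.
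\end{corollary}

\begin{proof}
Let $O\in A^\infty$ be the outer function with $|O|^2=1-|R_+|^2$ and $O(0)>0$, and let $B$ be the Blaschke product with zeros $\sigma$ and $B(0)>0$. Set $T=\E^{\I\tau k}O/B$, with $\tau\in\R$ chosen so that $T(0)=1$, and set $R_-=-R_+^\#T/T^\#\in\cF$. Then~(i) and~(ii) hold. For~(iii), take $L>|\tau|$ and
\begin{align*}
 R_\pm^0=R_\pm-\E^{-\I kL}\Bigl(\prod_{\eta\in Z}\Theta_\eta\Bigr)\sum_{\lambda\in\sigma}\frac{\alpha_{\lambda,\pm}}{\zeta-\lambda},
\end{align*}
with $\Theta_\eta$ from~\eqref{eqnTheta} and real numbers $\alpha_{\lambda,\pm}$ that produce the required residues.
\end{proof}

\begin{remark}
Let $\rho_\ast=0$. If $\omega\geq0$ and $\dip=0$, then all eigenvalues are positive, so Corollary~\ref{corFin} leaves the sign-definite class as soon as $\sigma$ contains a negative point. The range is much larger still. For $\omega=1+2\delta_0$ and $\dip=0$ we have $T=\I k/(\I k+z)$, so that $|R_\pm|\to1$ as $k\to\pm\infty$. For a reflectionless example, take
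\begin{align*}
 R_\pm & =0, & T(k) & =4^{\I k}\,\frac{\Gamma(1+\I k)}{\Gamma(1-\I k)}, & \kappa & =0,
\end{align*}
with the Gamma function $\Gamma$. Then $T(\I/2)=1$, and the residue at $k=\I n$, $n\geq1$, has modulus $4^{-n}/((n-1)!\,n!)$. The reflection formula and Stirling's formula show that $T$ is uniformly bounded on the semicircles $|k|=n+\frac12$, so $T\in\cA_\sigma$ by the maximum principle. Corollary~\ref{corMar} gives a pair in $\cS$ with eigenvalues $\frac14-n^2$, although the poles $\I n$ violate the Blaschke condition.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%
\section{The conservative Camassa--Holm flow}\label{secFlow}
%%%%%%%%%%%%%%%%%%%%%%%

We first recall the construction of conservative solutions from \cite{hora07, grhora12}. Given $(u_0,\mu_0)\in\cS$, label the line by a non-decreasing Lipschitz function $X(\,\cdot\,,0)$. Over a compact interval $[x_-,x_+]$ containing the rough part of the data, take the generalized inverse of $x+\mu_0((x_-,x))$, and continue it with slope one. Put $U(\,\cdot\,,0)=u_0\circ X(\,\cdot\,,0)$. Let $E(\,\cdot\,,0)$ be the bounded density whose push-forward under $X(\,\cdot\,,0)$ is $u_0'^2dx+\dip_0$. These functions of the label $a$ evolve by
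\begin{align}\label{eqnLag}
 X_t & =U, & U_t & =-Q, & E_t & =2(U^2-P)U_a,
\end{align}
where
\begin{align*}
 P(a) & =\frac14\int_\R\E^{-|X(a)-X(b)|}(2U^2X_b+E)(b)\,db,
\end{align*}
and $Q$ is the same integral with the additional factor $\sgn(b-a)$. In particular,
\begin{align}\label{eqnLag2}
 X_{at} & =U_a, & U_{at} & =-Q_a=\frac E2+(U^2-P)X_a, & P_a & =QX_a.
\end{align}
The system~\eqref{eqnLag} has a unique global solution, for which $(X-a,U,E)$ is continuously differentiable in $t$ with values in $W^{1,\infty}\times W^{1,\infty}\times L^\infty$. It satisfies $X_a\geq0$ and $E\geq0$, and $\varrho^2=X_aE-U_a^2\geq0$ does not depend on $t$. The {\em conservative solution} is the weak solution of~\eqref{eqn2CH} given by $u\circ X=U$, with $\mu$ the push-forward of $(U^2X_a+E)da$ under $X$.

These facts are from \cite[Sections~2--4]{grhora12}, where the details are written out for $u_\ast=0$. The contraction argument there does not depend on $u_\ast$, and neither does the a priori bound. Indeed, by~\eqref{eqnLag2} the non-negative density
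\begin{align*}
 (U-u_\ast)^2X_a+E-2\rho_\ast\varrho+\rho_\ast^2X_a
\end{align*}
has a time derivative that is the $a$-derivative of a polynomial in $U$ and $P$. Its integral is thus conserved, and it bounds $U$, $P$ and $Q$.

\begin{proposition}\label{propInv}
A conservative solution that starts in $\cS$ stays in $\cS$ for all $t\in\R$.
\end{proposition}

\begin{proof}
All estimates below are locally uniform in $t$. Put $P_\ast=u_\ast^2+\rho_\ast^2/2$ and $w=(U-u_\ast,X_a-1,U_a,E-\rho_\ast^2)$. The functions $P-P_\ast$ and $Q$ are given by the above integrals with $2U^2X_b+E$ replaced by $2(U^2-u_\ast^2)X_b+E-\rho_\ast^2X_b$. Since $X-a$ is bounded, we get
\begin{align*}
 |P-P_\ast|+|Q| & \leq C\,\E^{-|\cdot|}\ast|w|, & |w_t| & \leq C\bigl(|w|+\E^{-|\cdot|}\ast|w|\bigr).
\end{align*}
The convolution is bounded on $L^\infty$ with the weight $\min((1+|a|)^n,K)$, uniformly in $K$. By Gronwall's inequality, $w$, $P-P_\ast$ and $Q$ decay faster than any power.

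Now restrict $a$ to two half-lines on which the initial data are smooth. Suppose that $U-u_\ast$, $P-P_\ast$ and $Q$ have $j$ continuous derivatives with this decay. Then so does $(X_a-1,U_a,E-\rho_\ast^2)$, because $(X_a,U_a,E)$ solves a linear equation in $t$ whose only variable coefficient is $U^2-P$. By~\eqref{eqnLag2}, the assumption then holds for $j+1$. So all these functions are rapidly decreasing.

In particular, $X_a\geq\frac12$ for large $|a|$. There $u=U\circ X^{-1}$, and $\dip$ has the density $(\varrho/X_a)^2\circ X^{-1}$. If $\rho_\ast=0$, this density vanishes because $\varrho$ does not depend on $t$.
\end{proof}

\begin{theorem}\label{thmFlow}
Let $(u_0,\mu_0)\in\cS$ have the scattering data $(S,\kappa)$. For every $t\in\R$, the conservative solution at time $t$ is the unique pair in $\cS$ whose scattering data are obtained from $(S,\kappa)$ by~\eqref{eqnEvo}.
\end{theorem}

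\begin{proof}
For $z\neq0$ set $V=\frac14-zU+2z^2(U^2-P)$ and
\begin{align*}
 A & =\begin{pmatrix}zU_a&X_a\\(\frac14-zU)X_a-z^2E&-zU_a\end{pmatrix}, & B & =-\frac1{2z}\begin{pmatrix}0&1\\V&0\end{pmatrix}.
\end{align*}
At any fixed time, $F_a=AF$ is the system~\eqref{eqnSys} after the substitution $x=X(a)$. The first components of its solutions are therefore the functions $f\circ X$ with $f$ a solution of~\eqref{eqnDE}.

We claim that $A_t-B_a+AB-BA=0$ for almost all $a$. The top-right entry is $X_{at}-U_a$ and the diagonal entries are $\pm z(U_{at}-\frac12E-(U^2-P)X_a)$. These vanish by~\eqref{eqnLag2}. The bottom-left entry is
\begin{align*}
 \Bigl(zQX_a+\bigl(\tfrac14-zU\bigr)U_a-2z^2(U^2-P)U_a\Bigr)+\Bigl(-\tfrac12U_a+2zUU_a-zQX_a\Bigr)+VU_a=0.
\end{align*}
Nothing here is singular when $X_a$ vanishes. It follows that a solution of $F_a=AF$ at $t=0$, evolved by $F_t=BF$, remains a solution, because $F_a-AF$ obeys the same linear equation in $t$.

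Let $F_\pm$ be obtained in this way from the Jost solutions at $t=0$. By the proof of Proposition~\ref{propInv}, as $a\to\pm\infty$ we have $V\to-k^2$ and $X(a,t)-X(a,0)\to u_\ast t$, locally uniformly in $t$. The limit of $B$ has the eigenvector $(1,\pm\I k)^\top$ with eigenvalue $\mp\I k/(2z)$. Hence the first component of $F_\pm$ is asymptotic to $\E^{\mp\I\vartheta t}\E^{\pm\I kX(a,t)}$. It therefore equals $\E^{\mp\I\vartheta t}$ times the Jost solution at time $t$, composed with $X$.

Since $B$ is traceless, $W$ does not depend on $t$. The evolution also preserves the linear relations $TF_\mp=F_\pm^\#+R_\pm F_\pm$ and $F_-=c_\lambda F_+$, with their initial coefficients. As $\vartheta^\#=-\vartheta$, this gives~\eqref{eqnEvo}. Uniqueness of the pair is part of Theorem~\ref{thmIP}.
\end{proof}

Thus $\cS$ splits into the invariant level sets of $T$. On each of them, the phases of $R_\pm$ and the numbers $\kappa_\lambda$ move at constant speed, whether or not the wave breaks. In particular, the conservative solution of~\eqref{eqnCH} with arbitrary Schwartz class initial data is recovered at any time from two Marchenko equations and one inverse problem on a compact interval.

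\appendix

%%%%%%%%%%%%%%%%%%%%%%%
\section{The basic differential equation}\label{appDE}
%%%%%%%%%%%%%%%%%%%%%%%

Solutions of~\eqref{eqnDE} are functions in $H^1_\loc(\R)$ that satisfy it in the sense of distributions. By \cite[Appendix~A]{ec17}, the quasi-derivative $f^{[1]}=f'-zu'f$ is locally of bounded variation, and the equation is equivalent to the system
\begin{align}\label{eqnSys}
\begin{split}
 f' & =zu'f+f^{[1]}, \\
 df^{[1]} & =\Bigl(\bigl(\tfrac14-zu\bigr)f-zu'f^{[1]}\Bigr)dx-z^2f\,(u'^2dx+d\dip).
\end{split}
\end{align}
Initial value problems are uniquely solvable, their solutions are entire in $z$, and Wronskians are constant. The first two lemmas concern the equation near infinity. In them, a prime denotes differentiation with respect to $y$.

\begin{lemma}\label{lemJost}
Let $(q,p)$ be admissible. For $\zeta\in\overline\D\backslash Z$, equation~\eqref{eqnTail} has a unique solution $\psi=\E^{\I ky}\chi$ with $\chi\to1$ as $y\to\infty$. The convergence is uniform in $\zeta$. The function $\chi(\,\cdot\,,y)$ is self-conjugate and belongs to $A^\infty$, and $\chi'(\,\cdot\,,y)$ is analytic in $\D$ and smooth on $\overline\D\backslash Z$.
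\end{lemma}

\begin{proof}
We solve the Volterra equation
\begin{align*}
 \chi(y)=1+\int_y^\infty\frac{\E^{2\I k(s-y)}-1}{2\I k}\,\bigl(q(s)+zp(s)\bigr)\chi(s)\,ds.
\end{align*}
Either $p=0$ or $|z|\leq C(1+|k|)$, so the kernel is bounded by $C(1+s-y)(|q(s)|+|p(s)|)$ uniformly in $\zeta$. Iterating and differentiating the equation gives all claims except for smoothness on $Z$.

Near a point of $Z$, the function $1/k$ is a local coordinate and $zp=k\beta(1/k)p$ with $\beta$ analytic at zero. Every $k$-derivative of the kernel obeys a bound as above, with a higher power of $1+s-y$. So all $k$-derivatives of $\chi$ are bounded there.

Next, insert a formal series $\sum_{j\geq0}\chi_j(y)k^{-j}$ into $\chi''+2\I k\chi'=(q+k\beta p)\chi$. This gives a recursion of first order linear equations, solvable with $\chi_0-1,\chi_1,\chi_2,\dots$ rapidly decreasing. The sum of the terms with $j\leq n$ satisfies the Volterra equation up to an error $O(k^{-n})$, so it differs from $\chi$ by $O(k^{-n})$. Since all derivatives are bounded, interpolation shows that this expansion may be differentiated any number of times along the real $k$-axis. Hence $\chi$ is smooth on $\T$.
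\end{proof}

\begin{lemma}\label{lemMar}
Let $R^0\in\cF$. There are admissible coefficients $(q,p)$ such that, for all large $y$, the solutions $\chi\in H^\infty$ of
\begin{align}\label{eqnRH}
 \chi^\#+R^0\E^{2\I ky}\chi\in H^\infty
\end{align}
are exactly the multiples of the function $\chi(\,\cdot\,,y)$ from Lemma~\ref{lemJost}. Moreover, $\chi'(\,\cdot\,,y)\in A^\infty$.
\end{lemma}

\begin{proof}
For $n\geq1$ and $y\geq0$ consider the real numbers
\begin{align*}
 F_n(y)=\frac1{2\pi}\int_0^{2\pi}R^0(\E^{\I\theta})\,\E^{\I(n\theta+2ky)}d\theta.
\end{align*}
The derivative of the phase is at least $n+y/2$, and $R^0$ absorbs all poles on $Z$. Repeated integration by parts therefore shows that $F_n$ and all its derivatives are $O((n+y)^{-j})$ for every $j$. For $\chi=\sum_{n\geq0}K_n\zeta^n$, condition~\eqref{eqnRH} reads
\begin{align}\label{eqnMar}
 K_n+\sum_{m\geq1}F_{n+m}(y)K_m=-K_0F_n(y), \qquad n\geq1.
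\end{align}
For large $y$, the sum defines an operator of norm at most $\frac12$ on $\ell^\infty$, so $K_0$ determines a unique bounded solution. If $K_0=1$, then~\eqref{eqnMar} and its $y$-derivatives show that $K_n(y)$ is real and obeys the same estimates as $F_n(y)$.

Fix $\eta\in Z$ and divide this solution by the modulus of its value at $\eta$. We obtain a self-conjugate solution $\chi$ with $|\chi(\eta,y)|=1$ such that $\chi-1$ is rapidly decreasing with values in $A^\infty$. Put
\begin{align*}
 p & =(\eta-\bar\eta)\frac{\chi'(\eta,y)}{\chi(\eta,y)}, & \tilde\chi & =\chi''+2\I k\chi'-zp\chi.
\end{align*}
Then $p$ is real and rapidly decreasing, and $\tilde\chi$ belongs to $H^\infty$. Indeed, if $\rho_\ast>0$, then $z$ has simple poles on $Z$, where $(\zeta-\zeta^{-1})\chi'-p\chi$ vanishes. If $\rho_\ast=0$, then $\chi(-1,y)=1$, so $p=0$ and $\chi'$ vanishes at the simple pole of $k$.

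Let $h\in A^\infty$ be the function in~\eqref{eqnRH} and let $\psi=\E^{\I ky}\chi$, so that $\E^{-\I ky}h=\psi^\#+R^0\psi$. Applying $\partial_y^2+k^2-zp$ to this identity gives
\begin{align*}
 h''-2\I kh'-zph=\tilde\chi^\#+R^0\E^{2\I ky}\tilde\chi
\end{align*}
on $\T$. The left-hand side is a function in $H^\infty$ divided by an outer polynomial, and the right-hand side is bounded. By Smirnov's theorem, $\tilde\chi$ solves~\eqref{eqnRH}. Hence $\tilde\chi=q(y)\chi$, and evaluating at $\zeta=0$ shows that $q$ is real and rapidly decreasing. This is equation~\eqref{eqnTail} for $\psi$.
\end{proof}

We finish with the equation on a compact interval $[x_-,x_+]$. Let a real distribution $\omega\in H^{-1}(\R)$ and a finite measure $\dip\geq0$ be supported there. The substitution $g(\xi)=\sqrt\xi f(\ln\xi)$ turns~\eqref{eqnDE} into the string equation
\begin{align}\label{eqnString}
 -g''=z\,\tilde\omega g+z^2\tilde\dip g,
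\end{align}
where $\tilde\omega(\xi h(\ln\xi))=\omega(h)$ for test functions $h$, and likewise for $\tilde\dip$. This is a bijection onto the coefficients of the same kind supported in $[\xi_-,\xi_+]$, where $\xi_\pm=\E^{x_\pm}$. The {\em transfer matrix} takes $(g,g')^\top$ just to the left of $\xi_-$ to $(g,g')^\top$ just to the right of $\xi_+$. The following lemma restates de Branges' theorem through the transformation in \cite[Section~6]{ecko16}.

\begin{lemma}\label{lemdB}
Let $M$ be a real entire matrix function with $\det M=1$ and $M(0)=\bigl(\begin{smallmatrix}1&\ell\\0&1\end{smallmatrix}\bigr)$, where $\ell=\xi_+-\xi_-$. Suppose that
\begin{align}\label{eqnJ}
 \im\frac{b_+\overline{a_+}}{z}\leq\im\frac{b_-\overline{a_-}}{z} \qquad\text{whenever}\quad \begin{pmatrix}a_+\\b_+\end{pmatrix}=M(z)\begin{pmatrix}a_-\\b_-\end{pmatrix},\quad \im z>0.
\end{align}
Then $M$ is the transfer matrix of exactly one such pair $(\omega,\dip)$.
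\end{lemma}

\begin{proof}
The matrix $\tilde M=\diag(z,-1)\,M\,\diag(z,-1)^{-1}$ is real entire, and $\tilde M(0)=\bigl(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\bigr)$ for some $c\in\R$. The matrix $\tilde M(0)^{-1}\tilde M(z)$ has determinant one and equals the identity at zero. By~\eqref{eqnJ}, it does not decrease $\im(Y_2\overline{Y_1})$ for $Y\in\C^2$ and $\im z>0$. De Branges' theorem \cite{dB68} (see also \cite[Chapter~5]{re18}) states that every real entire matrix with these properties is the fundamental matrix over $[0,1]$ of a canonical system
\begin{align*}
 Y'=z\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mathsf H\,Y
\end{align*}
with a real, integrable and non-negative definite matrix function $\mathsf H$. The derivative of the top-right entry at zero gives $\int_0^1\mathsf H_{22}=\ell$.

Under the map $s\mapsto\xi_-+\int_0^s\mathsf H_{22}$, the measures with densities $\mathsf H_{22}$, $\mathsf H_{12}$ and $\mathsf H_{11}$ are pushed forward to $d\xi$, $\mathsf a\,d\xi$ and $\mathsf a^2d\xi+\tilde\dip$. Here $\mathsf a\in L^2(\xi_-,\xi_+)$ and $\tilde\dip\geq0$, because $\mathsf H\geq0$. Extend $\mathsf a$ by zero to the left and by $c$ to the right. With $Y_1=zg$, the system becomes
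\begin{align*}
 Y_2 & =-g'-z\mathsf ag, & dY_2 & =-z\mathsf ag'd\xi+z^2g\,d\tilde\dip.
\end{align*}
This is~\eqref{eqnString} with $\tilde\omega=\mathsf a'$, and its transfer matrix is $M$.

For uniqueness, regard~\eqref{eqnString} as a generalized indefinite string on $[0,\infty)$. Its Weyl solution is constant to the right of $\xi_+$, so $M$ determines its Weyl--Titchmarsh function. By \cite[Theorem~6.1]{ecko16}, this function determines $\tilde\omega$ and $\tilde\dip$.
\end{proof}

\end{document}
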